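\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Non-Symmetric Capillary-Gravity Waves\\ Bifurcating from the Uniform Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that steady periodic capillary-gravity waves with no axis of symmetry bifurcate from the uniform irrotational stream of finite depth. This happens for at most countably many Bond numbers, all of them transcendental. We also prove that Wilton's $1:n$ resonance has a nonzero coefficient for every $n$ and every depth.
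\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Steady periodic waves on a two-dimensional irrotational flow over a flat bed, under gravity and surface tension, are described by the equation
\begin{equation}\label{eq:main}
\cB(y):=\frac{c^2}{2J^2}+gy-\frac{Ry_{\xi\xi}-y_\xi R_\xi}{J^3}=\mathrm{const},\qquad R=1+\cC y,\qquad J^2=R^2+y_\xi^2 .
\end{equation}
Here $y(\xi)$ is a real $2\pi$-periodic function with zero mean, and $\cC$ multiplies $e^{ik\xi}$ by
\begin{equation*}
\cC(k)=k\coth kh=|k|\,\frac{1+q^{|k|}}{1-q^{|k|}},\qquad q=e^{-2h}\in[0,1).
\end{equation*}
Equation~\eqref{eq:main} is the exact Bernoulli condition for the Euler equations, written after a conformal map of the fluid onto a strip of width $h$; see \cite{CV,OS} for such formulations. The free surface is the curve with height $y$ and tangent vector $(R,y_\xi)$. The parameters $c,g>0$ are the speed and the gravity, and the units make the surface tension equal to $1$. The Bond number is therefore $\beta=1/(gh^2)$. The value $q=0$ corresponds to deep water.

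A wave is \emph{symmetric} if some translate of $y$ is even. We call $(c,g,q)$ a \emph{point of asymmetric bifurcation} if there are non-symmetric solutions tending to $0$ in the Sobolev space $H^3$ whose parameters tend to $(c,g,q)$. This paper asks whether such points exist and how many there are.

The question arises only when two harmonics, $m$ and $n$, travel with the same speed. Wilton~\cite{W} discovered the resonances $1:n$. Rigorous constructions of resonant waves go back to Reeder and Shinbrot~\cite{RS} and to Toland and Jones~\cite{TJ,JT}; see \cite{OS} for the theory of mode interactions and \cite{BBMM,HMPS} for recent work. For coprime $m$ and $n$ the relative phase of the two harmonics is governed by one Taylor coefficient of the bifurcation equations, the \emph{resonance coefficient} $C_{m,n}(q)$. It has order $m+n-1$, so direct calculation reaches it only for small $m$ and $n$. Creedon~\cite{C} treated all the resonances $1:n$ for the Kawahara equation, a shallow water model.

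Non-symmetric capillary-gravity waves were computed by Zufiria~\cite{Z} in a weakly nonlinear model, and by Gao, Wang and Vanden-Broeck~\cite{GWV} for the Euler equations. M{\ae}hlen and Svensson Seth~\cite{MS} proved that they bifurcate from the trivial solution of the capillary-gravity Whitham equation. Svensson Seth~\cite{S} extended that method to a class of equations and obtained non-existence results in infinite depth, leaving the Euler equations in finite depth open. The multi-pulse waves of Buffoni, Groves and Toland~\cite{BGT} belong to a different limit, in which the length scale tends to infinity. I know of no earlier proof that~\eqref{eq:main} has a point of asymmetric bifurcation, and of none that its resonance coefficients are nontrivial for all pairs $(m,n)$.

We prove three facts about $C_{m,n}$, which is a rational function of $q$ with rational coefficients.
\begin{enumerate}\itemsep=0pt
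\item[1)] $C_{1,n}(q)>0$ for all $n\ge2$ and all $q\in[0,1)$ (Section~\ref{sec:positive}).
\item[2)] $C_{m,n}\not\equiv0$ for every coprime pair (Section~\ref{sec:poles}).
\item[3)] $C_{2,5}$ changes sign on $(0,1)$ (Section~\ref{sec:signs}).
\end{enumerate}
Section~\ref{sec:waves} draws the conclusions. Points of asymmetric bifurcation exist in finite depth, but each resonance has only finitely many of them, and the resonances $1:n$ have none. Their Bond numbers are transcendental. In particular, if the Bond number is rational, then all sufficiently small waves of a given period are symmetric.

The method comes from Kitaev's study~\cite{K} of a solution of the degenerate third Painlev\'e equation whose Taylor coefficients are rational functions of a parameter. To find their Laurent expansions at a singular value of the parameter, he rescales the independent variable by a power of the distance to that value. The rescaled solution, which he calls a super generating function, solves an elementary equation in the limit and describes all the coefficients at once. A related scaling for the standard map appears in~\cite{BM}. We apply this idea to the depth. The useful singular values turn out to be the unphysical depths $h=i\pi/m$. There equation~\eqref{eq:main} splits into two integrable problems, and the leading Laurent coefficient of $C_{m,n}$ becomes a product of two numbers. One is nonzero by a congruence modulo $4$, the other by a contour integral.

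The reduction in Section~\ref{sec:expansion} is standard~\cite{JT,OS}. The passage from a change of sign to non-symmetric waves, and the choice of the pair $(2,5)$, follow~\cite{MS}. We include these arguments to keep the paper self-contained.

\section{Expansion as $y\to0$}\label{sec:expansion}
The linearization of $\cB$ at $y=0$ multiplies $e^{ik\xi}$ by $-D(k)$, where
\begin{equation*}
D(k)=c^2\cC(k)-k^2-g .
\end{equation*}

\begin{Lemma}\label{lem:D}
The function $D$ has at most two positive zeros. It vanishes at two given positive numbers $m\ne n$ if and only if
\begin{equation}\label{eq:res}
c^2=\frac{n^2-m^2}{\cC(n)-\cC(m)},\qquad g=c^2\cC(n)-n^2 .
\end{equation}
These values are positive, and for them $D>0$ between $m$ and $n$. If $h<\infty$, they satisfy $\beta<1/3$.
\end{Lemma}
\begin{proof}
The function $\cC(k)$ is increasing and strictly concave in $k^2$. For $q=0$ this is clear, and for $q>0$ it follows from
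\begin{equation*}
k\coth kh=\frac1h+\frac2h\sum_{j\ge1}\frac{k^2h^2}{k^2h^2+\pi^2j^2}.
\end{equation*}
Hence $D$ is strictly concave in $k^2$. If it has two positive zeros, it is positive between them, and it is negative and increasing at $k^2=0$. This gives $g>0$, and $gh^2>c^2h>3$ when $h<\infty$.
\end{proof}

\begin{Lemma}\label{lem:force}
For every small $y\in H^3$ we have $\int_0^{2\pi}\cB(y)\,y_\xi\,d\xi=0$.
\end{Lemma}
\begin{proof}
Write $R+iy_\xi=Je^{i\theta}$. The last two terms of $\cB$ contribute the exact derivatives $gyy_\xi$ and $-\theta_\xi\sin\theta$. The first contributes a multiple of $\Im\,(R+iy_\xi)^{-1}$. The function $R+iy_\xi$ extends holomorphically to the strip $-h<\Im\xi<0$ and stays close to $1$ there. It is real on the lower boundary, or tends to $1$ if $h=\infty$. By Cauchy's theorem its reciprocal has a real mean value.
\end{proof}

Fix a parameter point $p_0=(c_0^2,g_0,q_0)$, and let $K$ be the set of positive integer zeros of $D$ at $p_0$. The map $\cB\colon H^3\to H^1$ is analytic in $(y,p)$ near $(0,p_0)$. Prescribe small Fourier coefficients $y_k$, $k\in K$, and a point $p$ near $p_0$. By the implicit function theorem there is exactly one small $y$ with these coefficients such that
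\begin{equation}\label{eq:LS}
\cB(y)=\mathrm{const}+\sum_{k\in K}\big(E_ke^{ik\xi}+\overline{E_k}\,e^{-ik\xi}\big)
\end{equation}
for some numbers $E_k$. Both $y$ and $E_k$ are real analytic in the data, and the small solutions of~\eqref{eq:main} are the common zeros of the $E_k$.

By uniqueness the construction commutes with translations and with $\xi\mapsto-\xi$. Thus $y$ is even when all $y_k$, $k\in K$, are real. If $K$ has at most one element, every small solution is therefore symmetric.

Otherwise $K=\{dm,dn\}$ with coprime $m<n$, and $y$ has period $2\pi/d$. The substitution $y(\xi)=d^{-1}\tilde y(d\xi)$ replaces $(c^2,g,h)$ by $(c^2/d,g/d^2,dh)$ and preserves $\beta$. So it is enough to consider $d=1$. Put
\begin{equation*}
z_1=y_m,\qquad z_2=y_n,\qquad \omega=z_1^n\bar z_2^m .
\end{equation*}

\begin{Proposition}\label{prop:Q}
The function $y$ in \eqref{eq:LS} is symmetric if and only if $\omega$ is real. Moreover,
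\begin{equation}\label{eq:Q}
m\Im(\bar z_1E_m)+n\Im(\bar z_2E_n)=0,\qquad \Im(\bar z_2E_n)=Q\,\Im\omega ,
\end{equation}
where $Q(z_1,z_2,p)$ is real and continuous, and $Q(0,0,p)$ is the coefficient of $z_1^n\bar z_2^{m-1}$ in the Taylor series of $E_n$.
\end{Proposition}
\begin{proof}
The number $\omega$ is invariant under translations and is real for even $y$. Conversely, let $\omega$ be real. If $z_1z_2=0$, a translation makes $z_1$ and $z_2$ real. If not, translate so that $z_1$ is real; then $\arg z_2\in\pi\mathbb Z/m$. Translations by multiples of $\pi/m$ keep $z_1$ real and change $\arg z_2$ by multiples of $\pi n/m$. Since $m$ and $n$ are coprime, one of them makes $z_2$ real.

The first identity in \eqref{eq:Q} is Lemma~\ref{lem:force}. The series $\bar z_2E_n$ in $z_1,\bar z_1,z_2,\bar z_2$ is invariant under translations, and has real coefficients because of the reflection. Its monomials are thus of the form $|z_1|^{2i}|z_2|^{2j}\omega^l$ or $|z_1|^{2i}|z_2|^{2j}\bar\omega^l$. For $l\geq1$ the quotient $\Im\omega^l/\Im\omega$ is a polynomial in $\omega,\bar\omega$ of modulus at most $l|\omega|^{l-1}$, which gives $Q$. Finally, $\bar\omega$ itself does not occur in $\bar z_2E_n$, since it has no factor $\bar z_2$.
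\end{proof}

\section{Generating function $y(Z,W)$}\label{sec:generating}
From now on $m\ne n$ are coprime positive integers, in either order, and $c^2$, $g$ are the rational functions of $q$ given by~\eqref{eq:res}. Consider the algebra
\begin{equation*}
\mathbb C[Z,W]\big/\big(Z^{n+1},\,W^{m+1},\,Z^nW^m\big)\qquad\text{with the derivation}\qquad \delta=mZ\partial_Z-nW\partial_W .
\end{equation*}
The monomial $Z^aW^b$ has the \emph{wave number} $k=am-bn$. The operator $\delta$ multiplies it by $k$, and $\cC$ multiplies it by $\cC(k)$. Only the monomial $1$ has $k=0$. The only monomials with $|k|\in\{m,n\}$ are
\begin{equation}\label{eq:four}
Z,\qquad W,\qquad Z^nW^{m-1},\qquad Z^{n-1}W^m .
\end{equation}

For an element $y$ without constant term we define $\cB(y)$ by replacing $\partial_\xi$ with $i\delta$ in~\eqref{eq:main}:
\begin{equation}\label{eq:B}
\cB(y)=\frac{c^2}{2J^2}+gy+\frac{R\,\delta^2y-\delta y\,\delta R}{J^3},\qquad R=1+\cC y,\qquad J^2=R^2-(\delta y)^2 .
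\end{equation}
All binomial series here terminate. If we put $R\pm\delta y=e^{\tau\pm\sigma}$, then
\begin{equation}\label{eq:LC}
\cB(y)=\frac{c^2}2e^{-2\tau}+gy+e^{-\tau}\delta\sigma,\qquad \delta y=e^\tau\sinh\sigma .
\end{equation}

The coefficient of a non-constant monomial $Z^aW^b$ in $\cB(y)$ equals $-D(k)y_{ab}$ plus a polynomial in the coefficients of $y$ at the proper divisors of that monomial. Hence there is a unique element $y(Z,W)=Z+W+\cdots$ that does not contain the last two monomials in~\eqref{eq:four} and satisfies
\begin{equation}\label{eq:def}
\cB(y)=\frac{c^2}2+C_{m,n}Z^nW^{m-1}+C_{n,m}Z^{n-1}W^m
\end{equation}
for some numbers $C_{m,n}$, $C_{n,m}$. This defines the resonance coefficients. The notation is consistent: the interchange $(m,Z)\leftrightarrow(n,W)$ changes only the sign of $\delta$, and this does not affect~\eqref{eq:B}.

\begin{Proposition}\label{prop:C}
The coefficient $C_{m,n}$ belongs to $\mathbb Q(q)$, has no poles on $[0,1)$, and satisfies $nC_{m,n}=mC_{n,m}$. At the parameter values \eqref{eq:res} we have $Q(0,0,p)=C_{m,n}(q)$.
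\end{Proposition}
\begin{proof}
The recurrence has coefficients in $\mathbb Q(q)$ that are regular on $[0,1)$. By Lemma~\ref{lem:D} its divisors $D(k)$ do not vanish there.

In the Taylor series of the solution of~\eqref{eq:LS} regard $z_1,\bar z_1,z_2,\bar z_2$ as independent variables, and set $\bar z_1=z_2=0$. What remains is a series in $Z=z_1e^{im\xi}$ and $W=\bar z_2e^{-in\xi}$ whose truncation has the properties that define $y(Z,W)$. So $C_{m,n}$ is the coefficient of $z_1^n\bar z_2^{m-1}$ in $E_n$, and $C_{n,m}$ is that of $z_1^{n-1}\bar z_2^m$ in $\overline{E_m}$. The coefficient of $\omega$ in the first identity~\eqref{eq:Q} gives $nC_{m,n}=mC_{n,m}$.
\end{proof}

\section{Positiveness of $C_{1,n}(q)$}\label{sec:positive}
The recurrence for $y(Z,W)$ contains terms of both signs. For $m=1$ a change of the unknown removes the negative ones.

\begin{Theorem}\label{th:positive}
$C_{1,n}(q)>0$ for all $n\ge2$ and $q\in[0,1)$.
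\end{Theorem}
\begin{proof}
Set $W=0$, and let the subscript $k$ denote the coefficient of $Z^k$. Since $\cC(k)-k=q^k(\cC(k)+k)$, the substitution $Z\mapsto qZ$ maps $R+\delta y$ to $R-\delta y$. It therefore maps $\tau+\sigma$ to $\tau-\sigma$, so that
\begin{equation*}
\sigma_k=t_k\tau_k,\qquad t_k=\frac{1-q^k}{1+q^k},\qquad 0<t_1\le t_2\le\cdots .
\end{equation*}

Take $P=1-e^{-\tau}$ as the unknown. Then $P_1=\cC(1)>0$. The identity $(1-P)\delta\tau=\delta P$ reads $k\tau_k=kP_k+\sum_{j<k}j\tau_jP_{k-j}$, and therefore
\begin{equation*}
\big((1-P)\delta\sigma\big)_k=kt_kP_k+\sum_{j<k}(t_k-t_j)\,j\tau_jP_{k-j}.
\end{equation*}
By \eqref{eq:LC} the coefficient of $Z^k$ in $\cB(y)$ is $-k^{-1}t_kD(k)P_k+N_k$, where
\begin{equation*}
N_k=\frac{c^2}2\big(P^2\big)_k+\sum_{j<k}(t_k-t_j)\,j\tau_jP_{k-j}+\frac gk\Big(\big(e^\tau\sinh\sigma\big)_k-t_kP_k\Big).
\end{equation*}

Since $\tau=\sum_{j\ge1}P^j/j$, each of these three terms is a polynomial in $P_1,\dots,P_{k-1}$ with nonnegative coefficients. For $k\ge2$ the first is positive when $P_1,\dots,P_{k-1}$ are. As $D(k)>0$ for $1<k<n$, induction gives $P_k>0$ for all $k<n$. As $D(n)=0$, we obtain $C_{1,n}=N_n>0$.
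\end{proof}

\begin{Corollary}
Fix the depth and $n\ge2$. Write the $n$-th Fourier coefficient of the Stokes wave with first coefficient $z$ as $a_n(g)z^n+O(|z|^{n+2})$. Then $a_n(g)$ has a simple pole, with nonzero residue, at the value of $g$ given by \eqref{eq:res} with $m=1$.
\end{Corollary}
\begin{proof}
The speed of the wave differs by $O(|z|^2)$ from the root of $D(1)=0$. So the leading coefficients $a_k(g)$ obey the recurrence for $y(Z,0)$ with $c^2=(1+g)/\cC(1)$. Hence $D(n)a_n(g)$ is regular at the resonant value of $g$ and equals $C_{1,n}$ there, while $dD(n)/dg=\cC(n)/\cC(1)-1>0$.
\end{proof}

\section{Generating function for the poles of $C_{m,n}(q)$}\label{sec:poles}
For $m,n\ge2$ the divisors $D(k)$ in general take both signs, and the preceding argument fails. We look instead for a pole of the resonance coefficient. In this section $m\ge3$ is odd, $n\ge2$, and
\begin{equation*}
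h=\frac{i\pi}m+\epsilon,\qquad \lambda=e^{2\pi in/m},\qquad \gamma=m^2-n^2 .
\end{equation*}
We calculate $C_{n,m}$, so we may work modulo $Z^n$. As $\epsilon\to0$, equations~\eqref{eq:res} give $c^2=\gamma\epsilon+O(\epsilon^2)$ and $g=-n^2+O(\epsilon)$. For a non-constant monomial $Z^aW^b$ we have
\begin{equation}\label{eq:limits}
\begin{aligned}
&\epsilon\,\cC(k)\to1, && D(k)\to m^2-k^2 &&\text{if } b=0 \text{ or } b=m,\\
&\cC(k)\to k\,\frac{1+\lambda^b}{1-\lambda^b},\qquad && D(k)\to n^2-k^2\qquad &&\text{if } 0<b<m .
\end{aligned}
\end{equation}

Define the super generating function
\begin{equation*}
V=y\big(\epsilon r_1Z,\,-4W/n\big)=\epsilon V_0+V_1+V_2,\qquad r_1=-4m^2/\gamma,
\end{equation*}
where the three terms collect the monomials with $b=0$, $0<b<m$, and $b=m$. The constants $r_1$ and $-4/n$ only simplify later formulae. We need two differential expressions,
\begin{align*}
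G(r)&=\frac\gamma2\Big(\frac1{r^2}-1\Big)-n^2(r-1)+\frac1r\,\delta\Big(\frac{\delta r}r\Big),\\
\cE(R,y)&=-n^2y+\frac{R\,\delta^2y-\delta y\,\delta R}{\big(R^2-(\delta y)^2\big)^{3/2}} .
\end{align*}
The linearization of $G$ at $r$ has the form
\begin{equation}\label{eq:L}
\cL Y=\delta\big(r^{-2}\delta Y\big)+\kappa Y,
\end{equation}
where $\kappa$ depends only on $r$ and its derivatives.

\begin{Lemma}\label{lem:limit}
The coefficients of $V_0$, $V_1$, $V_2$ and the number $\Gamma=(\epsilon r_1)^{n-1}(-4/n)^mC_{n,m}$ are holomorphic at $\epsilon=0$. At $\epsilon=0$, with $r=1+V_0$, they satisfy
\begin{equation}\label{eq:limit}
G(r)=0,\qquad \cE(r+\cC V_1,V_1)+\cL V_2=\Gamma Z^{n-1}W^m .
\end{equation}
These equations, taken modulo $W^m$, determine $V_0=r_1Z+\cdots$ and $V_1=-4W/n+\cdots$ uniquely.
\end{Lemma}
\begin{proof}
On the subalgebra spanned by the monomials with $b=0$ or $b=m$ put
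\begin{equation*}
G_\epsilon(Y)=\epsilon^{-1}\big(\cB(\epsilon Y)-c^2/2\big).
\end{equation*}
By \eqref{eq:B} and \eqref{eq:limits} this map is holomorphic at $\epsilon=0$, and $G_0(Y)=G(1+Y)$. The part of the rescaled equation~\eqref{eq:def} that is free of $W$ is $G_\epsilon(V_0)=0$. Since $WV_2=0$, we also have
\begin{equation*}
\cB(V)=\cB(\epsilon V_0+V_1)+G_\epsilon'(V_0)V_2 .
\end{equation*}
For fixed $V_0,V_1,V_2$ the right-hand side is holomorphic at $\epsilon=0$, where it equals the left-hand side of the second equation~\eqref{eq:limit}.

Thus the recurrence for $V_0,V_1,V_2$ has holomorphic coefficients. Its divisors are still the $D(k)$. By \eqref{eq:limits} their limits vanish only at the monomials~\eqref{eq:four}, where no division is made.
\end{proof}

From here on $\epsilon=0$. We solve equations~\eqref{eq:limit} in turn.

\begin{Lemma}\label{lem:r}
The solution of the first equation \eqref{eq:limit} is the truncation of
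\begin{equation*}
r=\frac\gamma{s^2-n^2},\qquad s=m\,\frac{1+Z}{1-Z}.
\end{equation*}
This rational function satisfies $G(r)=0$ exactly. The function
\begin{equation*}
u=\frac{m+n}{m-n}\cdot\frac{s-n}{s+n}\,W=W\big(1+O(Z)\big)
\end{equation*}
satisfies $\delta u=-nru$.
\end{Lemma}
\begin{proof}
We have $\delta s=(s^2-m^2)/2=\gamma(1-r)/(2r)$. This gives $\delta r=r(r-1)s$ and $\delta u=-nru$. Using $s^2=n^2+\gamma/r$, we find
\begin{equation*}
\frac1r\,\delta\Big(\frac{\delta r}r\Big)=(r-1)\Big(n^2+\frac\gamma r\Big)-\frac{\gamma(r-1)^2}{2r^2}=n^2(r-1)-\frac\gamma2\Big(\frac1{r^2}-1\Big).
\end{equation*}
So $G(r)=0$. Finally, $r=1+r_1Z+O(Z^2)$.
\end{proof}

The equation $\cE=0$ says that curvature is proportional to height, so it describes Euler's elastica. To find $V_1$ we take an explicit elastica and choose its parametrization. Below $[u^b]$ denotes the coefficient of $u^b$.

\begin{Lemma}\label{lem:alpha}
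$\cE(r+\cC V_1,V_1)=\alpha u^m$ with a constant $\alpha\ne0$.
\end{Lemma}
\begin{proof}
For a polynomial $\rho=\sum_{b=1}^{m-1}\rho_bu^b$ with constant coefficients put
\begin{equation*}
v=ue^\rho,\qquad \zeta_\pm=\rho\pm\frac{4v}{1\mp v}.
\end{equation*}
We choose $\rho$ so that $[u^b]\zeta_-=\lambda^b[u^b]\zeta_+$ for $0<b<m$, that is,
\begin{equation}\label{eq:rho}
\big(1-\lambda^b\big)\rho_b=[u^b]\frac{4v}{1+v}+\lambda^b\,[u^b]\frac{4v}{1-v}.
\end{equation}
The right-hand side involves only $\rho_1,\dots,\rho_{b-1}$, so this recurrence determines $\rho$. Define
\begin{equation*}
\hat y=-\frac{\zeta_+-\zeta_-}{2n}=-\frac{4v}{n(1-v^2)},\qquad \hat R=r-\frac{\delta(\zeta_++\zeta_-)}{2n}.
\end{equation*}
Since $\delta v/v=-nr+\delta\rho$, we have
\begin{equation*}
\hat R\pm\delta\hat y=r-\frac{\delta\zeta_\pm}n=-\frac{\delta v}{nv}\Big(\frac{1\pm v}{1\mp v}\Big)^2 .
\end{equation*}
In the notation of \eqref{eq:LC} this means $e^\tau=-\delta v/(nv)$ and $\sigma=2\log\frac{1+v}{1-v}$. Hence $e^{-\tau}\delta\sigma=n^2\hat y$, that is, $\cE(\hat R,\hat y)=0$.

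Write $\hat y=Y+\eta u^m$, where $Y$ is a polynomial in $u$ of degree less than $m$. By the choice of $\rho$ and by \eqref{eq:limits}, $\hat R\equiv r+\cC Y$ modulo $W^m$. The uniqueness in Lemma~\ref{lem:limit} gives $V_1=Y$.

The linearization of $\cE$ at $(r,0)$ vanishes on variations of the first argument, and acts on the second as $-n^2+(r^{-1}\delta)^2$. As $r^{-1}\delta u^m=-mnu^m$, we obtain
\begin{equation*}
\cE(r+\cC V_1,V_1)=-n^2\big(m^2-1\big)\eta\,u^m,\qquad \eta=-\frac4n\,[u^m]\frac v{1-v^2}.
\end{equation*}

It remains to show that $\eta\ne0$. Let $\mathcal O$ be the ring generated by $\lambda$ and the rational numbers with odd denominators. The number $2$ is not invertible in $\mathcal O$, because $\lambda$ is an algebraic integer. The numbers $1-\lambda^b$, $0<b<m$, are invertible, because their product is the odd number $m$. Also $4^j/j!\in4\mathcal O$ for $j\ge1$.

Induction in \eqref{eq:rho} now gives $\rho_b\in4\mathcal O$ and $v\equiv u$ modulo $4\mathcal O[[u]]$. Since $m$ is odd,
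\begin{equation*}
[u^m]\frac v{1-v^2}\equiv[u^m]\frac u{1-u^2}=1\pmod{4\mathcal O},
\end{equation*}
and this number is not zero.
\end{proof}

For a power series in $Z$ and $W$, denote by $\langle\,\cdot\,\rangle$ the coefficient of $Z^nW^m$. The next proof uses a path of steepest descent, as in the classical treatment of the Bessel function $J_\nu(\nu)$.

\begin{Lemma}\label{lem:contour}
$\langle u^m\delta r\rangle\ne0$.
\end{Lemma}
\begin{proof}
Since $Z=(s-m)/(s+m)$, the function $u^m$ is a nonzero constant multiple of $\Phi(s)Z^nW^m$, where
\begin{equation*}
\Phi(s)=\Big(\frac{s-n}{s+n}\Big)^m\Big(\frac{s+m}{s-m}\Big)^n .
\end{equation*}
So $\langle u^m\delta r\rangle$ is a nonzero multiple of the residue of $\Phi\,dr$ at $s=m$, which is minus the residue of $r\,d\Phi$. The only poles of $r\,d\Phi$ on the Riemann sphere are $s=m$ and $s=-n$. We have
\begin{equation*}
\frac{\Phi'}\Phi=\frac{2mn(n^2-m^2)}{(s^2-m^2)(s^2-n^2)},\qquad \Phi=1-\frac{2mn(n^2-m^2)}{3s^3}+O\big(s^{-5}\big)\quad\text{as }s\to\infty .
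\end{equation*}
Hence $\Phi$ has no critical values in $(0,1)$. The equation $\Phi(s)=t$ therefore has an analytic solution $s(t)$, $0<t<1$, that tends to infinity as $t\to1$ in the direction $\arg s=2\pi/3$ if $n>m$, and $\arg s=\pi/3$ if $n<m$.

This arc does not meet the imaginary axis, where $|\Phi|=1$. It does not meet the real axis either, since a branch that is real at one point is real for all $t$. So it stays in one open quadrant. As $t\to0$ it tends to the zero of $\Phi$ on the boundary of that quadrant, which is $-m$ if $n>m$ and $n$ if $n<m$.

In both cases this end point lies between $-n$ and $m$. The arc and its complex conjugate thus form a Jordan curve on the sphere that separates the two poles, and
\begin{equation*}
\operatorname*{Res}_{s=m}r\,d\Phi=\pm\frac1\pi\int_0^1\Im\frac\gamma{s(t)^2-n^2}\,dt .
\end{equation*}
The integrand does not vanish, because $\Im s^2\ne0$ in an open quadrant.
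\end{proof}

The four lemmas combine into the following result.

\begin{Theorem}\label{th:pole}
Let $m\ge3$ be odd and let $n\ge2$ be coprime to $m$. Then $C_{m,n}(q)$ has a pole of order exactly $n-1$ at $q=e^{-2\pi i/m}$.
\end{Theorem}
\begin{proof}
By Lemmas~\ref{lem:limit} and~\ref{lem:alpha},
\begin{equation*}
\alpha u^m+\cL V_2\equiv\Gamma Z^{n-1}W^m\pmod{Z^n},
\end{equation*}
where we may take for $r$ the exact solution of Lemma~\ref{lem:r}. Multiply this congruence by $\delta r=mr_1Z+O(Z^2)$ and take the coefficient of $Z^nW^m$.

That monomial has wave number $0$, so $\langle\delta f\rangle=0$ for every $f$. By \eqref{eq:L}, two integrations by parts give $\langle\delta r\,\cL V_2\rangle=\langle V_2\,\cL\delta r\rangle$. This is zero, since $\cL\delta r=\delta G(r)=0$. Therefore
\begin{equation*}
mr_1\Gamma=\alpha\,\langle u^m\delta r\rangle\ne0 .
\end{equation*}
So $\epsilon^{n-1}C_{n,m}$ has a finite nonzero limit as $\epsilon\to0$. It remains to use $nC_{m,n}=mC_{n,m}$.
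\end{proof}

\begin{Corollary}\label{cor:nonzero}
For every pair of coprime positive integers $m\ne n$ the function $C_{m,n}(q)$ has finitely many zeros, and they are algebraic numbers.
\end{Corollary}
\begin{proof}
By Proposition~\ref{prop:C} it suffices to show that $C_{m,n}$ or $C_{n,m}$ is not identically zero. If one of the two integers is $1$, apply Theorem~\ref{th:positive}. Otherwise one of them is odd and at least $3$, and Theorem~\ref{th:pole} applies.
\end{proof}

\section{Signs of $C_{2,5}(q)$ at the ends of $[0,1)$}\label{sec:signs}
Here $m=2$, $n=5$, and we work modulo $W^2$. We label coefficients by wave numbers: the even subscript $2a$ refers to $Z^a$, and the odd subscript $2a-5$ to $Z^aW$. Thus $C_{2,5}$ is the coefficient of $\cB(y)$ with subscript $5$.

\subsection{$q\to1$}
\begin{Proposition}\label{prop:shallow}
$C_{2,5}(q)>0$ for all $q<1$ sufficiently close to $1$.
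\end{Proposition}
\begin{proof}
As $h\to0$ we have $\cC(k)=h^{-1}+hk^2/3-h^3k^4/45+O(h^5)$. Hence
\begin{equation*}
c^2=\frac3h+O(h),\qquad D(k)=\frac{h^2}{15}\,\Delta(k)+O\big(h^4\big),\qquad \Delta(k)=\big(k^2-4\big)\big(25-k^2\big).
\end{equation*}
The super generating function at this point is $U=\mu^{-1}y(\mu Z,\mu W)$ with $\mu=2h^5/135$. The largest nonlinear term of~\eqref{eq:B} is $\frac32c^2(\cC y)^2$, and all the others are $O(\mu^2/h)$. So
\begin{equation*}
\cB(\mu U)-\frac{c^2}2=\frac{h^2\mu}{15}\Big({-}\Delta(\delta)U+U^2+O\big(h^2\big)\Big).
\end{equation*}
It follows that $U$ converges to the solution of $\Delta(k)U_k=(U^2)_k$, $k\ne5$, with $U_2=U_{-5}=1$. We must show that $(U^2)_5>0$ for this solution.

The values of $\Delta(k)$ at $|k|=1,3,4,6,8,10$ are $-72$, $80$, $108$, $-352$, $-2340$, $-7200$. This gives
\begin{gather*}
U_4=\frac1{108},\qquad U_6=-\frac1{19008},\qquad U_8=\frac1{120092544},\qquad U_{10}=-\frac{U_8+U_4U_6}{3600}>0,\\
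U_{-3}=\frac1{40},\qquad U_{-1}=-\frac{37}{38880},\qquad U_1=\frac1{36}\Big(\frac{37}{38880}-\frac1{4320}+\frac1{19008}\Big)>2\cdot10^{-5},\\
40U_3=U_1+U_4U_{-1}+U_6U_{-3}+U_8>(20-9-2)\cdot10^{-6}>0 .
\end{gather*}
Every term in $(U^2)_5=2(U_3+U_4U_1+U_6U_{-1}+U_8U_{-3}+U_{10})$ is therefore positive.
\end{proof}

\subsection{$q=0$}
\begin{Proposition}\label{prop:deep}
$C_{2,5}(0)<0$.
\end{Proposition}
\begin{proof}
Now $\cC(k)=|k|$, $c^2=7$ and $g=10$. Let $y_+$ and $y_-$ be the parts of $y$ with positive and negative wave numbers, so that $R\pm\delta y=1\pm2\delta y_\pm$. Put
\begin{equation*}
f=(1+2\delta y_+)^{-1/2}=F-\phi,\qquad \tilde f=(1-2\delta y_-)^{-1/2}=1-w,\qquad F=1-\psi .
\end{equation*}
Here $\psi$ is free of $W$, while $\phi$ has the wave numbers $1,3,5$ and $w$ has the wave numbers $-5,-3,-1$. After the rescaling $Z\to Z/2$, $W\to W/5$, which preserves the sign of $C_{2,5}$, we have $\psi_2=w_{-5}=1$. Equation~\eqref{eq:LC} becomes
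\begin{equation*}
\cB=\frac72f^2\tilde f^2+10y+f\,\delta\tilde f-\tilde f\,\delta f,\qquad \delta y=\frac12\big(f^{-2}-\tilde f^{-2}\big).
\end{equation*}

The terms free of $W$ give the recurrence
\begin{equation*}
(k-2)(5-k)\psi_k=\frac{7k}2\big(\psi^2\big)_k+5\sum_{j\ge2}(j+1)\big(\psi^j\big)_k ,
\end{equation*}
from which we find the following values.
\begin{equation*}
\begin{array}{c|ccccc}
k&2&4&6&8&10\\ \hline
\psi_k&1&29/2&-266&51761/72&1136429/144\\
(F^2)_k&-2&-28&561&-15836/9&-1588315/72
\end{array}
\end{equation*}

The part of $\cB$ that is linear in $W$ equals
\begin{equation}\label{eq:B1}
-S-10\,\delta^{-1}w+\delta\phi-7F\phi+10\,\delta^{-1}\big(F^{-3}\phi\big),\qquad S=7F^2w+F\,\delta w-w\,\delta F .
\end{equation}
Its coefficients with $k=-3$ and $k=-1$ vanish when $w_{-3}=21/2$ and $w_{-1}=-40$. Then
\begin{equation*}
S_1=\frac{1795}4,\qquad S_3=\frac{1300705}{72},\qquad S_5=-\frac{1484420}9 .
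\end{equation*}
We have $F^{-3}=1+3Z+\frac{99}2Z^2+\cdots$. The equations for $k=1$ and $k=3$ are therefore $4\phi_1=S_1$ and $\frac23\phi_3=17\phi_1-S_3$, which give $\phi_1=1795/16$ and $\phi_3=-2326775/96$.

The coefficient of \eqref{eq:B1} with $k=5$ does not involve $\phi_5$, and it equals
\begin{equation*}
-S_5+13\phi_3+\frac{401}2\phi_1=-\frac{18382315}{144}<0 .\qedhere
\end{equation*}
\end{proof}

\section{Symmetric and non-symmetric waves}\label{sec:waves}
We return to real solutions of~\eqref{eq:main}.

\begin{Theorem}\label{th:symmetric}
Let $(c,g,q)$, with $q=e^{-2h}\in[0,1)$, be a point of asymmetric bifurcation. Then there are an integer $d\ge1$ and coprime integers $2\le m<n$ such that
\begin{equation*}
D(dm)=D(dn)=0,\qquad C_{m,n}\big(q^d\big)=0 .
\end{equation*}
For each triple $(d,m,n)$ there are only finitely many such points. If $h<\infty$, the Bond number is a transcendental number in $(0,1/3)$.
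\end{Theorem}
\begin{proof}
By Section~\ref{sec:expansion} we have $K=\{dm,dn\}$ with coprime $m<n$, and we may rescale to $d=1$. On a small non-symmetric solution $E_n=0$ and $\Im\omega\ne0$, so $Q=0$ by \eqref{eq:Q}. Passing to the limit gives $C_{m,n}(q)=0$. Theorem~\ref{th:positive} excludes $m=1$. Corollary~\ref{cor:nonzero} leaves finitely many values of $q$, and each determines $c$ and $g$ by \eqref{eq:res}.

Let $h<\infty$. The numbers $q$ and $g$ are algebraic, so $h=-\frac12\log q$ is transcendental by the Hermite--Lindemann theorem. Hence so is $\beta=1/(gh^2)$. The bound $\beta<1/3$ is in Lemma~\ref{lem:D}.
\end{proof}

\begin{Theorem}\label{th:asymmetric}
There is a finite depth $h_*$ with the following property. Let $c_*$, $g_*$ be given by \eqref{eq:res} with $(m,n)=(2,5)$ and $h=h_*$. For all sufficiently small $A_1,A_2>0$ and every real $\vartheta$ there are parameters $(c,g,h)$ for which equation~\eqref{eq:main} has a solution
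\begin{equation*}
y=2A_1\cos2\xi+2A_2\cos(5\xi+\vartheta)+O\big(A_1^2+A_2^2\big)\qquad\text{in }H^3 .
\end{equation*}
The parameters tend to $(c_*,g_*,h_*)$ as $A_1,A_2\to0$. If $\sin2\vartheta\ne0$, the solution is not symmetric.
\end{Theorem}
\begin{proof}
By Propositions~\ref{prop:C}, \ref{prop:shallow} and~\ref{prop:deep}, the function $C_{2,5}(e^{-2h})$ has an isolated zero $h_*\in(0,\infty)$ at which it changes sign. Apply the reduction of Section~\ref{sec:expansion} at the corresponding parameter point, with $z_1=A_1$ and $z_2=A_2e^{i\vartheta}$.

Every monomial of $\bar z_1E_2$ contains one of the factors $|z_1|^2$, $\omega$, $\bar\omega$. Every monomial of $\bar z_2E_5$ contains one of $|z_2|^2$, $\omega$, $\bar\omega$. Since $\omega=A_1^5A_2^2e^{-2i\vartheta}$, the functions
\begin{equation*}
A_1^{-2}\Re(\bar z_1E_2),\qquad A_2^{-2}\Re(\bar z_2E_5)
\end{equation*}
are analytic in $(A_1,A_2,\vartheta,c^2,g,h)$. At $A_1=A_2=0$ they equal $-D(2)$ and $-D(5)$, and their Jacobian with respect to $(c^2,g)$ is $\cC(5)-\cC(2)\ne0$. The implicit function theorem gives $c^2$ and $g$, as functions of $(A_1,A_2,\vartheta,h)$, for which both vanish.

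Substitute these functions into $Q$. As $A_1,A_2\to0$, the result converges to $C_{2,5}(e^{-2h})$, uniformly in $\vartheta$ and in $h$ near $h_*$. By the intermediate value theorem it has a zero $h$ that tends to $h_*$.

At this zero, \eqref{eq:Q} shows that the imaginary parts of $\bar z_1E_2$ and $\bar z_2E_5$ vanish as well. Hence $E_2=E_5=0$, and $y$ solves~\eqref{eq:main}. If $\sin2\vartheta\ne0$, then $\omega$ is not real, and $y$ is not symmetric by Proposition~\ref{prop:Q}.
\end{proof}

\begin{Remark}
The conformal map of the strip onto the fluid is unique up to a translation. So the free surface of a non-symmetric solution has no vertical axis of symmetry. The proof of Theorem~\ref{th:asymmetric} applies unchanged at every point of $(0,1)$ where some $C_{m,n}$ with $m,n\ge2$ changes sign.
\end{Remark}

\begin{Remark}
Two questions are not answered here. We do not know whether infinitely many of the functions $C_{m,n}$ vanish somewhere on $(0,1)$. Also, Corollary~\ref{cor:nonzero} does not exclude a zero at $q=0$. In deep water we have proved that the resonance coefficient is nonzero only for the pairs $(1,n)$ and $(2,5)$.
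\end{Remark}

\end{document}
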